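\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\de}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\fbox{\textit{#1}}\ }
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of excess decay for the abelian Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the excess decay theorem of De Philippis, Halavati and
Pigati for critical points of the self-dual $U(1)$-Yang--Mills--Higgs energy with
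density close to $2\pi$. The error term we obtain is exponentially small. The same
proof therefore covers their sharper theorem for minimizers, and shows that entire
critical points with such density are two-dimensional in every dimension, as first
proved by Nguyen and Wang. The main point is that the vortex equations hold on
transverse slices up to an error quadratic in the tilt. An $L^1$ estimate for a
scalar equation can then replace the quantitative stability of vortices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on the abelian Higgs model}
Minimal submanifolds can be studied through energies whose critical points are
smooth fields concentrating near them. In codimension one this role is played by
the Allen--Cahn energy \cite{HT}. In codimension two it is played by the self-dual
$U(1)$-Yang--Mills--Higgs energy
\[
E_\eps(u,\nabla):=\int e_\eps,\qquad
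e_\eps:=|\nabla u|^2+\eps^2|\omega|^2+\eps^{-2}w^2,\qquad w:=\frac{1-|u|^2}{2}.
\]
Here $u$ is a complex function on a domain of $\R^n$, $\nabla=d-i\alpha$ for a real
one-form $\alpha$, $\omega:=d\alpha$, and $|\omega|^2=\sum_{j<k}\omega_{jk}^2$.
Taubes \cite{T1,T2} classified the critical points of finite energy on the plane.
The least nonzero energy is $2\pi$, and it is attained by the \emph{standard vortex}.
Pigati and Stern \cite{PS} showed that, as $\eps\to0$, critical points with bounded
energy concentrate on stationary integral $(n-2)$-varifolds.

\subsection{Savin's theorem in codimension two}
Savin \cite{Savin} proved an improvement of flatness for Allen--Cahn minimizers, and
deduced that a minimizer with a flat blow-down is one-dimensional. Wang \cite{Wang}
found a variational proof, modeled on Allard's theorem \cite{Allard}.

De Philippis, Halavati and Pigati \cite{DHP} carried this program over to $E_\eps$.
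Their main theorem says that, for critical points with density close to $2\pi$, the
tilt-excess decays until it falls slightly below $\eps^2$. It follows that entire
solutions with such density have a unique blow-down, and are two-dimensional if
$n\le4$. For local minimizers they lowered the threshold to any power of $\eps$, by
building competitors in a specially constructed gauge, and obtained
two-dimensionality for all $n$. Both arguments rely on Halavati's quantitative
stability theorem for planar vortices \cite{Hal}. Nguyen and Wang \cite{NW} later
removed the restriction $n\le4$ for critical points. They start from the decay
theorem of \cite{DHP} and add a monotonicity formula for the excess on cylinders.

\subsection{Main results}
Given an oriented $(n-2)$-plane $S$, choose \emph{adapted coordinates}: positive
orthonormal coordinates $x=(y,z)\in\R^2\times\R^{n-2}$ in which $S=\{y=0\}$ is
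oriented by $z$. Set
\[
t_S:=\sum_{k\ge3}\Big(|\nabla_ku|^2+\eps^2\sum_{j<k}\omega_{jk}^2\Big),\qquad
q_S:=t_S+|\nabla_1u+i\nabla_2u|^2+(\eps^{-1}w-\eps\omega_{12})^2.
\]
The \emph{tilt-excess} and the \emph{excess} of \cite{DHP} are
\[
\E_1(B_r(x),S):=\frac{r^{2-n}}{2\pi}\int_{B_r(x)}t_S,\qquad
\E(B_r(x),S):=\frac{r^{2-n}}{2\pi}\int_{B_r(x)}q_S.
\]
Only the second depends on the orientation. We write $P_S$ for the orthogonal
projection onto $S$, and
$\Theta(x,r):=|B_r^{n-2}|^{-1}\int_{B_r(x)}e_\eps$. As in \cite{DHP}, the local
statements assume the bounds
\begin{equation}\label{modica}
|u|\le1,\qquad \eps^2|\omega|\le w,\qquad \eps|\nabla u|\le2w.
\end{equation}
They hold automatically for the entire solutions considered here
(Lemma~\ref{l:modica}).

\begin{thm}[Excess decay]\label{t:decay}
Let $n\ge3$ and $0<\rho\le\frac1{64}$. There are $\eps_0,\tau_0,K>0$, depending on
$n$ and $\rho$, with the following property. Let $(u,\nabla)$ be a critical point of
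$E_\eps$ on $B_1$ satisfying \eqref{modica}, with $\eps\le\eps_0$,
$|u(0)|^2\le\frac34$ and $\Theta(0,1)\le2\pi+\tau_0$. Then there is an oriented plane
$\bar S$ such that, for every plane $S$,
\[
\rho^{-2}\E(B_\rho,\bar S)+\|P_{\bar S}-P_S\|^2
\le C\big(\E_1(B_1,S)+\ee^{-K/\eps}\big),
\]
where $C$ depends only on $n$.
\end{thm}

This contains both decay theorems of \cite{DHP} (Theorems 1.4 and 1.10 there), the
second without the assumption of minimality.

\begin{cor}\label{c:dhp}
In the setting of Theorem~\ref{t:decay}, let $S$ minimize $\E(B_1,\cdot)$ or
$\E(B_\rho,\cdot)$, and write $\E_1=\E_1(B_1,S)$ and $\E=\E(B_1,S)$. Given $M>0$, the
following hold if $\tau_0(n,\rho)$ and $\eps_0(n,\rho,M)$ are small enough.
\begin{enumerate}
\item[(i)] Either $\E_1(B_\rho,\bar S)\le C\rho^2\E_1$ and
$\|P_{\bar S}-P_S\|\le C\sqrt{\E_1}$, or $\E_1\le\eps^2|\log\E|^2\sqrt{\E}$.
\item[(ii)] Either $\E(B_\rho,\bar S)\le C\rho^2\E$ and
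$\|P_{\bar S}-P_S\|\le C\sqrt{\E}$, or $\E\le\eps^M$.
\end{enumerate}
\end{cor}

Since the error is exponentially small, iteration gives the rigidity statements of
\cite{DHP} and their extension in \cite{NW} at once.

\begin{thm}[Rigidity]\label{t:rigid}
For each $n\ge2$ there is $\tau>0$ such that any critical point of $E_1$ on $\R^n$
with $0<\limsup_{R\to\infty}\Theta(0,R)\le2\pi+\tau$ is, up to a rigid motion and a
change of gauge, the pullback of the standard vortex by the projection
$\R^n\to\R^2$. In particular, its blow-down is a unique plane of multiplicity one.
\end{thm}

Let us describe the proof. The stability theorem bounds the distance of a slice
$\{z=\text{const}\}$ from a vortex by the \emph{square root} of its excess. This
causes the threshold in Corollary~\ref{c:dhp}(i). For critical points a \emph{linear}
bound holds, and it is easier to prove. The two defects in the vortex equations solve
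elliptic equations with quadratic right-hand sides, so their $L^1$ norms are bounded
by the tilt-excess (Proposition~\ref{p:defect}). Kato's inequality, applied to the
scalar equation for $\log|u|$, then shows that each slice is equally close in $L^1$
to a vortex (Proposition~\ref{p:slice}). The rest is Allard's scheme, with two
shortcuts. We mollify the barycenter of the slices instead of building Lipschitz
approximations, and we choose $\bar S$ at the outset, so that no tilting is needed.

The stability theorem, the competitors and the cylindrical monotonicity formula are
not used. Besides standard elliptic theory, we quote only Taubes's classification,
the compactness theorem of Pigati and Stern, and Allard's theorem. All three are also
used in \cite{DHP}.

Several ideas are borrowed. From \cite{DHP}, which follows \cite{Wang}, we take the
barycenter and its relation to the stress-energy tensor, the vector field in the
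Caccioppoli-type estimate, and the cancellation of the variance of the vortex.
Lemma~\ref{l:blow}, Lemma~\ref{l:orient} and our covering argument also have close
counterparts there. Equation \eqref{xi} underlies the bounds \eqref{modica} in
\cite{JT,PS}. It is also used in \cite{NW}, where the two excesses of an entire
solution are compared, and a variant appears in \cite{Badran}. Li and Orriols
\cite{LO} work directly with moments of slices, for minimizers of higher
multiplicity. The $L^1$ estimate is in the spirit of Brezis and Strauss \cite{BS}, and
the hole-filling device is Widman's \cite{Widman}.

\section{The equations and the excess}

From now on we rescale to $\eps=1$, so that $B_1$ becomes $B_R$ with $R=1/\eps$. We
write $e=e_1$, and we assume $n\ge3$ until the last proof. The constants $C,c>0$, and
those implicit in $O(\cdot)$, depend only on $n$. Indices range over $a\in\{1,2\}$,
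$k,k'\in\{3,\dots,n\}$ and $j,j'\in\{1,\dots,n\}$.

Let $\ang{\cdot,\cdot}$ be the real inner product and
$\Delta_\nabla:=\sum_j\nabla_j\nabla_j$. Set $\gamma:=\ang{\nabla u,iu}$ and
$\psi_{jj'}:=2\ang{i\nabla_ju,\nabla_{j'}u}$. Critical points solve
\[
\Delta_\nabla u=-wu,\qquad d^*\omega=\gamma.
\]
Using $[\nabla_j,\nabla_{j'}]=-i\omega_{jj'}$ one finds $d\gamma=\psi-|u|^2\omega$
and the usual Bochner identities
\begin{gather}
(-\Delta+|u|^2)w=|\nabla u|^2,\qquad(-\Delta+|u|^2)\omega=\psi,\label{b1}\\
\Delta_\nabla\nabla_ju=(|u|^2-w)\nabla_ju-2i\sum_{j'}\omega_{j'j}\nabla_{j'}u.\label{b2}
\end{gather}
For \eqref{b2} one also uses
$\ang{\nabla_ju,u}u+\gamma_j\,iu=|u|^2\nabla_ju$. The stress-energy tensor
\[
T_{jj'}:=e\,\delta_{jj'}-2\ang{\nabla_ju,\nabla_{j'}u}-2\ang{\iota_j\omega,\iota_{j'}\omega}
\]
is divergence free. The Jacobian $J:=\psi+2w\omega=\omega+d\gamma$ is a closed
two-form. Since $|\psi|\le|\nabla u|^2$, we have $|J|\le e$. If $u\ne0$ on the
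boundary of a disk $D\times\{z\}$, then $d(\arg u)=\alpha+|u|^{-2}\gamma$ there, so
\begin{equation}\label{flux}
\int_DJ_{12}\quad\text{and}\quad\int_D\omega_{12}\quad\text{both equal}\quad
2\pi\deg(u,\de D)+O\Big(\int_{\de D}|u|^{-2}|\gamma|\Big).
\end{equation}

A \emph{solution} will mean a smooth critical point satisfying \eqref{modica}. For a
solution, $0\le w\le\frac12$, $|dw|\le|\nabla u|\le1$ and $e\le3w$. In coordinates
adapted to $S$ we drop the subscript from $t_S,q_S$ and define the \emph{defects}
\[
\beta:=\nabla_1u+i\nabla_2u,\qquad \xi:=w-\omega_{12}\ge0.
\]
The vortex equations are $\beta=\xi=0$. Expanding the squares, with
$\nu_S:=dy_1\wedge dy_2$,
\[
q=t+|\beta|^2+\xi^2=e-J_{12}=e-\ang{J,\nu_S}.
\]
In particular $q_S+q_{-S}=2e$, where $-S$ has the opposite orientation.

\begin{lemma}\label{l:alg}
For a solution we have $|J_{ak}|\le C\sqrt{et}$ and
\begin{gather}
T_{11}+T_{22}\ge2t,\label{trace}\\
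T_{1k}=J_{2k}+O(q),\qquad T_{2k}=-J_{1k}+O(q),\qquad
T_{kk'}=J_{12}\delta_{kk'}+O(q),\label{TJ}\\
J_{12}=w-\xi-\Delta_yw-\dv_y(\bar u\beta),\label{Jw}
\end{gather}
where complex numbers are viewed as vectors in $\R^2$. For two oriented planes,
\begin{equation}\label{planes}
t_{S'}\le2t_S+C\|P_S-P_{S'}\|^2e,\qquad
q_S+q_{S'}\ge\tfrac14|\nu_S-\nu_{S'}|^2e\ge c\|P_S-P_{S'}\|^2e.
\end{equation}
\end{lemma}

\begin{proof}
The bound on $J_{ak}$ is immediate. Inequality \eqref{trace} follows from
$w\ge|\omega|$ and
\[
\tfrac12(T_{11}+T_{22})=\sum_k|\nabla_ku|^2+w^2-\omega_{12}^2+\sum_{k<k'}\omega_{kk'}^2.
\]
Next, $T_{1k}=-2\ang{\nabla_1u,\nabla_ku}+2\omega_{12}\omega_{2k}+O(t)$. Substituting
$\nabla_1u=\beta-i\nabla_2u$ and $\omega_{12}=w-\xi$ gives $J_{2k}+O(q)$. The case of
$T_{2k}$ is the same, and $T_{kk'}=e\,\delta_{kk'}+O(t)$.

From $\bar u\nabla u=-dw+i\gamma$ we get
$\bar u\beta=(-\de_1w-\gamma_2,\,-\de_2w+\gamma_1)$. Taking the divergence gives
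\eqref{Jw}, since $J=\omega+d\gamma$.

Finally, $\sqrt{t_S}$ is the norm of a vector which is a Lipschitz function of $P_S$,
with constant $C\sqrt e$. Also $q_S+q_{S'}\ge(2-|\nu_S+\nu_{S'}|)e$, and $P_S$ is a
polynomial in $\nu_S$. This gives \eqref{planes}.
\end{proof}

\section{Preliminary estimates}

\subsection{Modica-type bounds, monotonicity and exponential decay}
The next two lemmas follow \cite{JT,PS}. We include their short proofs.

\begin{lemma}\label{l:modica}
A critical point on $\R^n$ with $\int_{B_R}e=O(R^{n-2})$ as $R\to\infty$ satisfies
\eqref{modica}.
\end{lemma}

\begin{proof}
By the mean value inequality, a nonnegative subharmonic function bounded by
$C\sqrt e$ vanishes. For a constant two-form $\nu$ with $|\nu|\le1$, \eqref{b1} shows
that $(\ang{\omega,\nu}-w)^+$ is subharmonic. Hence $|\omega|\le w$, and so
$|u|\le1$. Now \eqref{b2} gives $\Delta|\nabla u|\ge(|u|^2-3w)|\nabla u|$. Thus
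$s:=|\nabla u|-2w$ satisfies $\Delta s\ge|u|^2s+|\nabla u|(2|\nabla u|-3w)$, and
$s^+$ is subharmonic too.
\end{proof}

We call $Z:=\{|u|^2\le\frac34\}=\{w\ge\frac18\}$ the \emph{vorticity set}.

\begin{lemma}\label{l:basic}
For a solution on $B_r(x)$, the function $s\mapsto\Theta(x,s)$ is nondecreasing on
$(0,r]$. If $x\in Z$ and $r\ge1$, then $\Theta(x,r)\ge c$. If $B_r(x)$ does not meet
$Z$, then $w(x)\le C\ee^{-cr}$.
\end{lemma}

\begin{proof}
Take $x=0$. Monotonicity follows by testing $\dv T=0$ with the position vector, since
$T\le e\,\mathrm{Id}$ and
$\operatorname{tr}T=(n-2)e+2(w^2-|\omega|^2)\ge(n-2)e$. The second claim follows from
monotonicity and $|dw|\le1$. Outside $Z$ we have $\Delta w\ge(|u|^2-4w)w\ge w/4$, so
the third follows by comparison with a multiple of $\sum_j\cosh(x_j/2)$.
\end{proof}

\subsection{Planar solutions}

\begin{thm}[Taubes \cite{T1,T2}; see {\cite[Chapter III]{JT}}]\label{t:taubes}
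A critical point of finite energy on $\R^2$ solves $\beta=\xi=0$ for one of the two
orientations. For that orientation, $\int e=\int J_{12}=\int w=2\pi N$ with $N$ a
nonnegative integer. If $N=1$, it agrees up to translation and gauge with the
standard vortex $(u_0,\nabla_0)$. The function $w_0:=(1-|u_0|^2)/2$ is radial and
decays exponentially, and $u_0$ has a single zero, which is nondegenerate and lies at
the origin.
\end{thm}

We will use two standard remarks. First, solutions have bounded $u$, $\nabla u$ and
$\omega$. By elliptic estimates in the Coulomb gauge, any sequence of solutions on
balls exhausting $\R^n$ has a subsequence converging locally smoothly, up to gauge
(see \cite[Appendix]{PS}).

Second, an entire solution with $t\equiv0$ is \emph{planar}: in a suitable gauge it is
the pullback of a solution on $\R^2$, whose energy is
$\lim_{R\to\infty}\Theta(0,R)$. Indeed, $\omega=\omega_{12}\,dy_1\wedge dy_2$ is
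closed, hence independent of $z$. So we can take $\alpha$ to be a one-form on $\R^2$,
and then $\de_ku=\nabla_ku=0$.

\subsection{Blow-down at multiplicity one}

\begin{thm}[Pigati--Stern {\cite[Theorem 1.1]{PS}}]\label{t:ps}
Consider critical points of $E_\eps$ on $B_1$, with $\eps\to0$, which satisfy
\eqref{modica} and have bounded energy. Along a subsequence,
$\frac1{2\pi}e_\eps\,dx$ converges to the weight of a stationary integral
$(n-2)$-varifold in $B_1$.
\end{thm}

In \cite{PS} this is stated on closed manifolds, where the pointwise bounds come from
the maximum principle. Given \eqref{modica} the proof is local, and this is the form
used in \cite{DHP} as well.

We say that a solution on $B_R(x)$ is \emph{$\tau$-admissible} if $x\in Z$,
$R\ge1/\tau$ and $\Theta(x,R)\le2\pi+\tau$.

\begin{lemma}\label{l:blow}
Consider a sequence of $\tau_\ell$-admissible solutions on $B_{R_\ell}$, with
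$\tau_\ell\to0$. Along a subsequence there is a plane $S_0$ such that, for
$\mu:=2\pi\mathcal H^{n-2}|_{S_0\cap B_1}$ and in coordinates adapted to either
orientation of $S_0$, the following hold.
\begin{enumerate}
\item[(i)] $R_\ell^2e(R_\ell x)\,dx\rightharpoonup\mu$, with no loss of mass at
$\de B_1$, and the sets $R_\ell^{-1}Z$ accumulate in $B_1$ only on $S_0$.
\item[(ii)] $R_\ell^2J_{12}(R_\ell x)\,dx\rightharpoonup\kappa\mu$, where
$\kappa\in\{0,\pm1\}$ is the degree of $u$ around $S_0$ for large $\ell$.
\item[(iii)] $\E_1(B_{R_\ell},S)\to0$ if and only if $S=S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}, the support of the varifold in Theorem~\ref{t:ps} contains
every limit point of $R_\ell^{-1}Z$ in $B_1$, including $0$. Its mass is at most
$|B_1^{n-2}|$. By the monotonicity formula for varifolds it is a cone of density one,
and by Allard's theorem \cite{Allard} it is a plane. This proves (i).

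Since $|J|\le e$, any limit in (ii) is bounded in absolute value by $\mu$. It is
identified by \eqref{flux}, where the boundary term is exponentially small.

For (iii), test $\dv T=0$ with $\phi(x/R_\ell)\,y$, where
$0\le\phi\in C_c^\infty(B_1)$. By \eqref{trace},
\[
R_\ell^{2-n}\int\phi(x/R_\ell)\,t_{S_0}\le C_\phi R_\ell^{1-n}\int_{B_{R_\ell}}|y|\,e\to0.
\]
As no mass is lost, $\E_1(B_{R_\ell},S_0)\to0$. Conversely, for a unit vector $v\in S$
we have $Tv=ev+O(\sqrt{e\,t_S})$. If $\E_1(B_{R_\ell},S)\to0$, then $\dv T=0$ gives
$\de_v\mu=0$ in $B_1$, and so $v\in S_0$.
\end{proof}

\section{The vortex equations hold to second order}

Set $g:=|\beta|+\xi$ and $f:=g+q$. Note that $g$ is linear in the defects, while $q$
is quadratic.

\begin{lemma}\label{l:bochner}
A solution satisfies
\begin{equation}\label{xi}
(-\Delta+|u|^2)\xi=|\beta|^2+\sum_k|\nabla_ku|^2\le q
\end{equation}
and, in the sense of distributions,
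\begin{equation}\label{beta}
(-\Delta+\tfrac12)|\beta|\le q.
\end{equation}
Moreover, $f(x)\le C\int_{B_1(x)}f$ whenever $B_1(x)$ lies in the domain.
\end{lemma}

\begin{proof}
Equation \eqref{xi} is the difference of the two identities in \eqref{b1}. By
\eqref{b2} with $j=1,2$, and since $|u|^2-w+2\omega_{12}=1-w-2\xi$,
\[
(-\Delta_\nabla+1-w)\beta=2\xi\beta+2i\sum_k(\omega_{k1}+i\omega_{k2})\nabla_ku.
\]
The right-hand side has modulus at most $q$, and $1-w\ge\frac12$. So Kato's
inequality \cite{Kato} gives \eqref{beta}.

Now $q$ is the sum of the squared moduli of $\beta$, $\xi$, $\nabla_ku$ and
$\omega_{jk}$ ($j<k$). By the equations above and \eqref{b1}--\eqref{b2}, each of
these has (covariant) Laplacian $O(\sqrt q)$. Hence $\Delta q\ge-Cq$, and so
$\Delta f\ge-Cf$. The last claim is the mean value inequality for such functions.
\end{proof}

\begin{prop}\label{p:defect}
There is $\tau_1(n)\in(0,1)$ such that, if a solution is $\tau_1$-admissible on $B_R$
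and $\E_1(B_R,S)\le\tau_1$, then for one of the orientations of $S$
\begin{equation}\label{defect}
R^{2-n}\int_{B_{R/2}}f\le C\big(\E_1(B_R,S)+\ee^{-cR}\big).
\end{equation}
\end{prop}

To absorb the quadratic terms in \eqref{xi}--\eqref{beta}, we need $g$ to be small
wherever the tilt is small at all scales. Call $x\in B_{3R/4}$ \emph{$\tau$-good} if
$\E_1(B_r(x),S)\le\tau$ for all $r\in[1,R/20]$.

\begin{lemma}\label{l:orient}
For every $\delta>0$ there is $\tau>0$ such that, if a solution is $\tau$-admissible
on $B_R$ and $\E_1(B_R,S)\le\tau$, then for one of the orientations of $S$ we have
$g\le\delta$ at every $\tau$-good point.
\end{lemma}

\begin{proof}
Take a sequence of counterexamples with $\tau_\ell\to0$, rotated so that $S$ is fixed.
Lemma~\ref{l:blow} applies with $S_0=S$, and we orient $S$ so that $\kappa\ge0$. There
are $\tau_\ell$-good points $x_\ell$ with $g(x_\ell)>\delta$.

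By Lemma~\ref{l:blow}(i), $\limsup\Theta(x_\ell,R_\ell/5)\le2\pi$. After centering at
$x_\ell$, a subsequence converges smoothly to a solution with $t\equiv0$, which is
therefore planar with energy at most $2\pi$. Since $g\not\equiv0$ in the limit,
Theorem~\ref{t:taubes} shows that it is the standard vortex with the \emph{opposite}
orientation. In particular there are $x_\ell'\in Z$ with $x_\ell'-x_\ell$ bounded; we
take it convergent. Set
\[
N_\ell(r):=\frac1{2\pi|B_r^{n-2}|}\int_{B_r(x_\ell')}J_{12}.
\]
Then $\lim_{r\to\infty}\lim_{\ell\to\infty}N_\ell(r)=-1$, while
$N_\ell(R_\ell/100)\to\kappa\ge0$. By continuity there are radii $r_\ell\to\infty$
with $r_\ell\le R_\ell/100$ and $N_\ell(r_\ell)=-\frac12$.

By monotonicity, Lemma~\ref{l:blow} also applies on the balls $B_{2r_\ell}(x_\ell')$.
The limit plane is again $S$, because $x_\ell$ is good. Hence a subsequence of
$N_\ell(r_\ell)$ tends to an integer, a contradiction.
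\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:defect}]
By monotonicity, $\Theta(x,r)\le C$ for $x\in B_{3R/4}$ and $r\le R/4$. Set
$A:=\int_{B_R}t$ and $G(s):=\int_{B_s}g$.

\step{The linear estimate.}
By Cauchy--Schwarz, $\int_{B_L(x)}(1-|u|^2)\le CL^{n-1}$ for $x\in B_{3R/4}$ and
$L\le R/4$. We fix $L=L(n)\ge1$ so large that $\int_{B_L(x)}|u|^2\ge\frac12|B_L|$.

Since $\xi\ge0$ and $\Delta\xi\le\xi$, the mean $m(r)$ of $\xi$ on $\de B_r(x)$
satisfies $m'(r)\le\int_0^rm$. Hence $m(r)\le\xi(x)\cosh r$, and
$\xi(x)\ge c\int_{B_L(x)}\xi$. For $s+2L\le3R/4$, Fubini's theorem now gives
\[
\int_{B_{s+L}}|u|^2\xi\ge c\int_{B_s}\xi(x)\Big(\int_{B_L(x)}|u|^2\Big)dx\ge c\int_{B_s}\xi.
\]
Test \eqref{xi} and \eqref{beta} with a cut-off function equal to $1$ on $B_{s+L}$,
supported in $B_{s+2L}$, and with Laplacian bounded by $C$. We obtain, for some
$C_1(n)$,
\begin{equation}\label{hole}
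G(s)\le C_1\int_{B_{s+2L}}q+C_1\big(G(s+2L)-G(s)\big).
\end{equation}

\step{Absorbing the quadratic terms.}
Let $\tau_1$ and the orientation be given by Lemma~\ref{l:orient} for
$\delta:=1/(2C_1)$. At good points $q\le t+\delta g$. Every other point $x$ of
$B_{3R/4}$ has a radius $r\le R/20$ with $r^{n-2}\le C\int_{B_r(x)}t$, and hence
$\int_{B_{5r}(x)}q\le2\int_{B_{5r}(x)}e\le C\int_{B_r(x)}t$. By Vitali's covering
lemma, these points contribute at most $CA$ to $\int q$. Thus
$\int_{B_{s+2L}}q\le CA+\delta G(s+2L)$, and \eqref{hole} becomes
\[
G(s)\le CA+\frac{C_1+1/2}{C_1+1}\,G(s+2L).
\]
We iterate this $\lfloor R/(8L)\rfloor$ times, starting from $s=R/2$. Since $g\le C$,
we get $G(R/2)\le CA+C\ee^{-cR}$. Finally, $f\le t+Cg$.
\end{proof}

\section{Slicing and comparison with the standard vortex}

In this section and the next we fix $\rho\in(0,\frac1{64}]$ and set
$\sigma:=\rho^n$. We consider a $\tau$-admissible solution on $B_R$, with $\tau$ as
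small as needed in terms of $n$ and $\rho$; in particular $\sigma R\ge1$. We write
$o(1)$ for quantities tending to zero with $\tau$, uniformly in the solution. The
constants $C,c$ do not depend on $\rho$.

\subsection{The reference plane}
Fix an even function $0\le\eta\in C_c^\infty(-\frac1{16},\frac1{16})$, equal to a
positive constant near $0$, with $\int_{\R^{n-2}}\eta(|z|)\,dz=1$. Let $\bar S$
minimize
\[
S\mapsto\int\eta(|x|/R)\,q_S
\]
among oriented planes. We use coordinates adapted to $\bar S$, and we set
$D:=B^2_{R/4}$. The tangent space at $\nu_{\bar S}$ to the unit simple two-forms is
spanned by the forms $dx_a\wedge dx_k$, so minimality gives
\begin{equation}\label{first}
\int\eta(|x|/R)\,J_{ak}=0.
\end{equation}

\begin{lemma}\label{l:plane}
For every plane $S$,
\begin{equation}\label{best}
\|P_{\bar S}-P_S\|^2+\E_1(B_R,\bar S)\le C\big(\E_1(B_R,S)+\ee^{-cR}\big).
\end{equation}
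Moreover, \eqref{defect} holds for the oriented plane $\bar S$, and
$\E(B_R,\bar S)=o(1)$. Finally, $Z\cap B_{R/2}\subset\{|y|<\sigma R\}$, and $u$ has
degree one on $\de D\times\{z\}$ for $|z|\le R/4$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:basic}, $\int\eta(|x|/R)\,e\ge cR^{n-2}$. If $\E_1(B_R,S)>\tau_1$,
then \eqref{best} is trivial. Otherwise, orient $S$ so that \eqref{defect} holds. By
minimality and the second part of \eqref{planes},
\[
\|P_{\bar S}-P_S\|^2\le CR^{2-n}\int\eta(|x|/R)\,q_S\le C\big(\E_1(B_R,S)+\ee^{-cR}\big).
\]
The first part of \eqref{planes} then gives \eqref{best}.

Lemma~\ref{l:blow}(iii) and \eqref{best} yield $\E_1(B_R,\bar S)=o(1)$, so
Proposition~\ref{p:defect} applies to $\bar S$. It cannot select $-\bar S$, because
minimality gives $\int\eta(|x|/R)\,q_{-\bar S}\ge\int\eta(|x|/R)\,e\ge cR^{n-2}$.
Hence $\E(B_{R/2},\bar S)=o(1)$. Along any sequence with $\tau\to0$,
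Lemma~\ref{l:blow} therefore holds with $S_0=\bar S$ and $\kappa=1$. This gives the
remaining claims.
\end{proof}

By Lemma~\ref{l:basic}, $w\le C\ee^{-c\sigma R}$ in the region where
$2\sigma R\le|y|\le R/4$ and $|z|\le R/4$. The quantities $e$, $J$, $T$, $\gamma$,
$dw$ and $f$ are all $O(w)$. The same exponential bound holds there for $w_0(y-p)$ and
its gradient, if $|p|\le\sigma R$. So integrals over this region, boundary terms on
$\de D$ and tails of $w_0$ are $O(R^C\ee^{-c\sigma R})$, even with polynomial weights.
We call such terms \emph{negligible}.

Fix $K=K(n,\rho)\in(0,1)$ so small that negligible terms are at most $\ee^{-KR}$ for
large $R$, and that $K\le c\rho$ for the constants $c$ in \eqref{defect} and
\eqref{best}. For $|z|\le R/4$ define
\[
\Lambda(z):=\int_Df(y,z)\,dy+\sup_{y\in D}f(y,z)+\ee^{-KR},\qquad
\cE:=\E_1(B_R,\bar S)+\ee^{-KR}=o(1).
\]
By \eqref{defect} and the last claim of Lemma~\ref{l:bochner},
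\begin{equation}\label{Lambda}
\int_{B^{n-2}_{R/4}}\Lambda\le CR^{n-2}\cE.
\end{equation}
Since $w=\omega_{12}+\xi$ and $e=J_{12}+q$, \eqref{flux} gives on every slice
\begin{equation}\label{mass}
\int_Dw\le2\pi+C\Lambda,\qquad\int_De\le2\pi+C\Lambda.
\end{equation}

\subsection{An $L^1$ estimate on slices}

\begin{prop}\label{p:slice}
There is a Borel map $p:B_{R/4}^{n-2}\to\R^2$ with $|p|\le\sigma R$ such that
\[
\int_D|w(y,z)-w_0(y-p(z))|\,dy\le C\Lambda(z)\qquad\text{for every }z.
\]
\end{prop}

\begin{proof}
We fix $z$ and omit it from the notation. Choose $c_0\in(0,\frac12]$ such that
$|u_0(y)|\ge2c_0\min\{1,|y|\}$.

\step{Locating the zero.}
We claim that there is $\delta_0(n)>0$ such that, if $\Lambda<\delta_0$, then $u$ has
exactly one zero $p$ in $D$ and
\begin{equation}\label{simple}
|u(y)|\ge c_0\min\{1,|y-p|\}\qquad\text{on }D.
\end{equation}
Consider any sequence of solutions and slices with $\Lambda\to0$, allowing $\rho$ to
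vary. Then $R\to\infty$. Each slice contains a zero $p$, since the degree is one, and
$|p|\le\sigma R\le R/64$. After centering at $p$, a subsequence converges smoothly. On
the slice, the limit solves $\beta=\xi=0$, vanishes at the origin, and has
$\int w\le2\pi$ by \eqref{mass}. Its energy is finite since $e\le3w$, so it is the
standard vortex.

This vortex exhausts the mass allowed by \eqref{mass}. On the other hand, the unit
disk around any point of $Z$ carries a definite amount of $\int w$, because
$|dw|\le1$. So the points of $Z$ on the slice stay at bounded distance from $p$. At
bounded distance \eqref{simple} eventually holds by $C^1$ convergence, and outside $Z$
it is trivial. This proves the claim.

If $\Lambda\ge\delta_0$, we set $p:=0$, and the estimate follows from \eqref{mass}.
From now on $\Lambda<\delta_0$ and $p$ is the zero, which depends continuously on $z$
in this open set.

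\step{A scalar equation.}
Let $F:=\beta/u$. By \eqref{simple},
$\|F\|_{L^1(D)}\le C\|\beta\|_{L^1(D)}+C\|\beta\|_{L^\infty(D)}\le C\Lambda$. Writing
$u=|u|\ee^{i\theta}$ away from $p$, we have
\[
F=\big(\de_1\log|u|-(\de_2\theta-\alpha_2),\ \de_2\log|u|+(\de_1\theta-\alpha_1)\big).
\]
The zero has degree one, and $d\log|u|$ and $d\theta$ are $O(|y-p|^{-1})$ near it.
Hence, as distributions on $D$,
\[
\Delta\log|u|=2\pi\delta_p-w+\xi+\dv F.
\]
The vortex $u_0(\cdot-p)$ solves the same equation with $w_0(\cdot-p)$ in place of $w$
and $\xi=F=0$. So the bounded function $v:=\log|u|-\log|u_0(\cdot-p)|$ satisfies
\[
-\Delta v+Vv=-\xi-\dv F,\qquad\text{where}\quad Vv=w_0(\cdot-p)-w.
\]
Here $0\le V\le1$, by the mean value theorem for $s\mapsto\frac12\ee^{2s}$ on
$(-\infty,0]$.

\step{Kato's inequality.}
Take a cut-off function $\chi\in C_c^\infty(D)$ with $\chi=1$ on $B^2_{R/8}$, and
extend $V$ by zero. The terms containing derivatives of $\chi$ are negligible, so on
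$\R^2$
\[
(-\Delta+V)(\chi v)=F_0+\dv F_1,\qquad\|F_0\|_{L^1}+\|F_1\|_{L^1}\le C\Lambda.
\]
The kernel of $(1-\Delta)^{-1}$ belongs to $W^{1,1}(\R^2)$. Therefore
$v_1:=(1-\Delta)^{-1}(F_0+\dv F_1)$ has $\|v_1\|_{L^1}\le C\Lambda$. The difference
$v_2:=\chi v-v_1\in L^1$ solves $(-\Delta+V)v_2=(1-V)v_1$. By Kato's inequality,
\[
-\Delta|v_2|+V|v_2|\le|v_1|.
\]
Integrating against cut-off functions which exhaust $\R^2$, we get
$\int V|v_2|\le\int|v_1|$. Thus
\[
\int\chi\,|w-w_0(\cdot-p)|=\int V|\chi v|\le2\|v_1\|_{L^1}\le C\Lambda,
\]
and the remaining part of the integral is negligible.
\end{proof}

Define the \emph{barycenter} of a slice and a universal constant by
\[
h(z):=\frac1{2\pi}\int_Dy\,J_{12}(y,z)\,dy,\qquad v_0:=\int_{\R^2}(|y|^2-4)\,w_0.
\]

\begin{cor}\label{c:moments}
On every slice, and for every $y_0\in\R^2$ with $|y_0|\le\sigma R$,
\[
|h-p|\le C\sigma R\,\Lambda,\qquad
\Big|\int_D|y-y_0|^2J_{12}-2\pi|p-y_0|^2-v_0\Big|\le C\sigma^2R^2\Lambda.
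\]
\end{cor}

\begin{proof}
For $Q=y_a$ or $Q=|y-y_0|^2$, \eqref{Jw} gives, up to negligible terms,
\[
\int_DQ\,J_{12}=\int_D\big[(Q-\Delta Q)\,w-Q\,\xi+\ang{dQ,\bar u\beta}\big].
\]
On $\{|y|\le2\sigma R\}$, the quantity $|Q|+|dQ|+|\Delta Q|$ is at most $C\sigma R$ in
the first case and $C\sigma^2R^2$ in the second. We can thus drop the last two terms
and replace $w$ with $w_0(\cdot-p)$, at the stated cost. It remains to recall that
$w_0$ is radial with integral $2\pi$.
\end{proof}

\section{Harmonic approximation and a Caccioppoli-type estimate}

\subsection{Harmonic approximation}
For $\zeta\in B^{n-2}_{1/4}$ set
\[
\hat h(\zeta):=R^{-1}h(R\zeta),\qquad\hat p(\zeta):=R^{-1}p(R\zeta),\qquad
\hat\Lambda(\zeta):=\Lambda(R\zeta).
\]
By the previous section,
\begin{equation}\label{hats}
\int\hat\Lambda\le C\cE,\qquad|\hat p|\le\sigma,\qquad|\hat h-\hat p|\le C\sigma\hat\Lambda.
\end{equation}

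\begin{lemma}\label{l:harm}
For every $\varphi\in C_c^\infty(B^{n-2}_{1/4})$,
\[
|d\hat h|\le C(\hat\Lambda^{1/2}+\hat\Lambda),\qquad
\Big|\int\hat h\,\Delta\varphi\Big|\le C\|\varphi\|_{C^1}\cE,\qquad
\Big|\int\eta(|\zeta|)\,d\hat h\Big|\le C(\sigma\sqrt{\cE}+\cE).
\]
\end{lemma}

\begin{proof}
Since $J$ is closed, $\de_kJ_{12}=-\de_1J_{2k}+\de_2J_{1k}$. Hence, up to negligible
terms,
\begin{equation}\label{dh}
2\pi\,\de_kh_1=\int_DJ_{2k},\qquad2\pi\,\de_kh_2=-\int_DJ_{1k}.
\end{equation}
The first estimate follows from $|J_{ak}|\le C\sqrt{et}$, Cauchy--Schwarz and
\eqref{mass}.

By \eqref{TJ} and \eqref{dh}, $2\pi\,\de_kh_a=\int_DT_{ak}+O(\Lambda)$. As $\dv T=0$,
the sum $\sum_k\de_k\int_DT_{ak}$ is a negligible boundary term. This gives the
second estimate.

For the third, use \eqref{dh} and subtract \eqref{first}. Up to negligible terms, we
are left with
\[
R^{2-n}\int_{D\times B^{n-2}_{R/4}}\big|\eta(|z|/R)-\eta(|x|/R)\big|\,|J_{ak}|.
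\]
The difference of the weights is $O(\sigma)$ for $|y|\le2\sigma R$, and
$R^{2-n}\int_{B_R}|J_{ak}|\le C\sqrt{\cE}$.
\end{proof}

\begin{prop}\label{p:height}
There is $b\in\R^2$ with $|b|\le\sigma$ and
$\int_{B^{n-2}_{4\rho}}|\hat p-b|^2\le C\rho^{n+2}\cE$.
\end{prop}

\begin{proof}
Let $\eta_s(\zeta):=s^{2-n}\eta(|\zeta|/s)$, and set $H:=\hat h*\eta_1$ and
$b:=(\hat p*\eta_\sigma)(0)$. All estimates below are on $B^{n-2}_{1/8}$.

\step{The mollified map is almost constant.}
Lemma~\ref{l:harm} gives $\|d\hat h\|_{L^1}\le C\sqrt{\cE}$, and so
$|D^2H|\le C\sqrt{\cE}$. It also gives $|dH(0)|\le C(\sigma\sqrt{\cE}+\cE)$.

The radial function $\eta_\sigma-\eta_1$ has zero integral, so it is the Laplacian of
a function in $C_c^\infty(B^{n-2}_{1/16})$. By Lemma~\ref{l:harm} again,
$|\hat h*\eta_\sigma-H|\le C_\sigma\cE$, where $C_\sigma$ depends on $n$ and $\sigma$.
By \eqref{hats}, $|(\hat p-\hat h)*\eta_\sigma|\le C_\sigma\cE$ as well. Since
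$\sigma\le\rho^2$ and $\cE=o(1)$, Taylor's formula for $H$ yields
\[
|\hat p*\eta_\sigma-b|\le C_\sigma\cE+C(\sigma+\rho^2)\sqrt{\cE}\le C\rho^2\sqrt{\cE}
\qquad\text{on }B^{n-2}_{4\rho}.
\]

\step{The mollification error.}
For $|\zeta'|\le\sigma$ let
\[
\lambda(\zeta):=\hat\Lambda(\zeta)+\hat\Lambda(\zeta+\zeta')+\int_0^1\hat\Lambda(\zeta+s\zeta')\,ds.
\]
By \eqref{hats} and the bound on $d\hat h$,
\[
|\hat p(\zeta+\zeta')-\hat p(\zeta)|\le C\sigma\min\{1,\lambda^{1/2}+\lambda\}\le C\sigma\lambda^{1/2}.
\]
Squaring, integrating in $\zeta$ and averaging in $\zeta'$, we obtain
$\int|\hat p-\hat p*\eta_\sigma|^2\le C\sigma^2\cE$. Since $\sigma^2\le\rho^{n+2}$,
the two steps together prove the claim.
\end{proof}

\subsection{The Caccioppoli-type estimate}

\begin{prop}\label{p:cacc}
We have $\E_1(B_{2\rho R},\bar S)\le C\rho^2\cE$.
\end{prop}

\begin{proof}
Take $0\le\phi\in C_c^\infty(B^{n-2}_{4\rho R})$ with $\phi=1$ on $B^{n-2}_{2\rho R}$
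and $|D^2\phi|\le C(\rho R)^{-2}$. Set $y_0:=Rb$. On $D\times B^{n-2}_{R/4}$, test
$\dv T=0$ with the vector field
\[
X(y,z):=\big(\phi(z)(y-y_0),\ -\tfrac12|y-y_0|^2\,D\phi(z)\big).
\]
The terms containing $T_{ak}$ cancel, because $T$ is symmetric. Up to a negligible
boundary term, we get
\[
\int\phi\,(T_{11}+T_{22})=\frac12\int|y-y_0|^2\sum_{k,k'}T_{kk'}\,\de_k\de_{k'}\phi.
\]
Now use \eqref{trace}, \eqref{TJ} and Corollary~\ref{c:moments}:
\[
4\int\phi\,t\le\int\big(2\pi|p-y_0|^2+v_0\big)\Delta\phi\,dz
+C\sigma^2\rho^{-2}\int_{B^{n-2}_{R/4}}\Lambda.
\]
The constant $v_0$ drops out, since $\int\Delta\phi=0$. By \eqref{Lambda} and
Proposition~\ref{p:height},
\[
\int_{B_{2\rho R}}t\le C\rho^{-2}R^{n-2}\Big(\int_{B^{n-2}_{4\rho}}|\hat p-b|^2+\sigma^2\cE\Big)
\le C\rho^nR^{n-2}\cE.\qedhere
\]
\end{proof}

\section{Proof of the main results}

\subsection{Decay of the excess}

\begin{proof}[Proof of Theorem~\ref{t:decay}]
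After rescaling, the solution is $\tau$-admissible on $B_R$, with $R=1/\eps$ and
$\tau=\max\{\tau_0,\eps_0\}$. By monotonicity and Proposition~\ref{p:cacc}, we can
apply Proposition~\ref{p:defect} on $B_{2\rho R}$. Since $K\le c\rho$, it gives
\[
\E(B_{\rho R},\pm\bar S)\le C\big(\rho^2\cE+\ee^{-2c\rho R}\big)\le C\rho^2\cE
\]
for one of the two signs. The sign is $+$: indeed $\E(B_{\rho R},\bar S)=o(1)$ by
Lemma~\ref{l:plane}, while $\E(B_{\rho R},\bar S)+\E(B_{\rho R},-\bar S)\ge c$ by
Lemma~\ref{l:basic}. The theorem now follows from \eqref{best}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:dhp}]
We first note that $\E=o(1)$. If $S$ minimizes on $B_1$, this is
Lemma~\ref{l:plane}. If it minimizes on $B_\rho$, then \eqref{planes} gives
$|\nu_S-\nu_{\bar S}|=o(1)$, and we use
$|q_S-q_{\bar S}|\le|\nu_S-\nu_{\bar S}|\,e$. In particular $|\log\E|\ge1$.

If $\E_1\ge\ee^{-K/\eps}$, Theorem~\ref{t:decay} gives the first alternative in (i).
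Otherwise, for small $\eps$,
\[
\E_1\le\ee^{-K/(2\eps)}\sqrt{\E_1}\le\eps^2|\log\E|^2\sqrt{\E}.
\]
Likewise, either $\E\ge\ee^{-K/\eps}$ and the first alternative in (ii) holds, or
$\E<\ee^{-K/\eps}\le\eps^M$.
\end{proof}

\subsection{Iteration and rigidity}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
For $n=2$ and $\tau<2\pi$ this is Theorem~\ref{t:taubes}. Let $n\ge3$. By
Lemma~\ref{l:modica} the pair is a solution. The set $Z$ is nonempty, since otherwise
Lemma~\ref{l:basic} would give $e\le3w\equiv0$. After a translation $0\in Z$, and by
monotonicity $\Theta(0,R)\le2\pi+\tau$ for all $R$.

Fix $\rho$ such that $C\rho^2\le\frac12$, with $C$ from Theorem~\ref{t:decay}, and
take $\tau:=\min\{\tau_0,1\}$. The function $\Phi(R):=\min_S\E_1(B_R,S)$ is bounded,
and
\[
\Phi(\rho R)\le\tfrac12\Phi(R)+\ee^{-KR}\qquad\text{for }R\ge1/\eps_0.
\]
Applying this at the radii $\rho^{-1}R,\dots,\rho^{-\ell}R$ gives
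$\Phi(R)\le2^{-\ell}\Phi(\rho^{-\ell}R)+2\ee^{-KR}$. Letting $\ell\to\infty$, we get
$\Phi(R)\le2\ee^{-KR}$. So there are planes $S_R$ with
\[
\int_{B_R}t_{S_R}\le4\pi R^{n-2}\ee^{-KR}\to0\qquad\text{as }R\to\infty.
\]
Any subsequential limit $S$ of $S_R$ satisfies $t_S\equiv0$. The solution is therefore
planar, with energy in $(0,4\pi)$, and Theorem~\ref{t:taubes} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. 95 (1972), 417--491.

\bibitem{Badran} M. Badran, \emph{Stable solutions in the abelian Higgs model},
arXiv:2609.11647.

\bibitem{BS} H. Brezis and W. A. Strauss, \emph{Semi-linear second-order elliptic
equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem{DHP} G. De Philippis, A. Halavati and A. Pigati, \emph{Decay of excess for
the abelian Higgs model}, arXiv:2405.13953, to appear in J. Eur. Math. Soc.

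\bibitem{Hal} A. Halavati, \emph{Quantitative stability of Yang--Mills--Higgs
instantons in two dimensions}, Arch. Ration. Mech. Anal. 248 (2024).

\bibitem{HT} J. E. Hutchinson and Y. Tonegawa, \emph{Convergence of phase interfaces
in the van der Waals--Cahn--Hilliard theory}, Calc. Var. Partial Differential
Equations 10 (2000), 49--84.

\bibitem{JT} A. Jaffe and C. H. Taubes, \emph{Vortices and monopoles},
Birkh\"auser, Boston, 1980.

\bibitem{Kato} T. Kato, \emph{Schr\"odinger operators with singular potentials},
Israel J. Math. 13 (1972), 135--148.

\bibitem{LO} Y. Li and G. Orriols, \emph{Abelian Higgs vortices near a minimal
surface with multiplicity}, arXiv:2612.13682.

\bibitem{NW} H. T. Nguyen and S. Wang, \emph{Allard regularity for abelian
Yang--Mills--Higgs equation}, arXiv:2604.19542.

\bibitem{PS} A. Pigati and D. Stern, \emph{Minimal submanifolds from the abelian
Higgs model}, Invent. Math. 223 (2021), 1027--1095.

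\bibitem{Savin} O. Savin, \emph{Regularity of flat level sets in phase transitions},
Ann. of Math. 169 (2009), 41--78.

\bibitem{T1} C. H. Taubes, \emph{Arbitrary $N$-vortex solutions to the first order
Ginzburg--Landau equations}, Comm. Math. Phys. 72 (1980), 277--292.

\bibitem{T2} C. H. Taubes, \emph{On the equivalence of the first and second order
equations for gauge theories}, Comm. Math. Phys. 75 (1980), 207--227.

\bibitem{Wang} K. Wang, \emph{A new proof of Savin's theorem on Allen--Cahn
equations}, J. Eur. Math. Soc. 19 (2017), 2997--3051.

\bibitem{Widman} K.-O. Widman, \emph{H\"older continuity of solutions of elliptic
systems}, Manuscripta Math. 5 (1971), 299--308.

\end{thebibliography}

\end{document}
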